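\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cg{{\mathcal G}}
\newcommand\cm{{\mathcal M}}
\newcommand\cs{{\mathcal S}}
\newcommand\one{{\mathbf 1}}
\newcommand\var{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{On the Limiting Spectra of Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We construct connected simple graphs of bounded degree whose
  eigenvalue distributions converge, with no rescaling, to an exact
  semicircle law. Every sufficiently large integer $q$ occurs as the
  variance, with degrees at most $q+1$. We also solve the inverse
  problem for limiting spectra, within a class of densities containing
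  all H\"older ones, in two senses. On a bounded interval, any such
  density is proportional to a limiting spectral density of regular
  graphs. On the whole line, all its large dilates are limiting
  spectral densities of symmetric integer matrices of bounded norm.

  The proofs use layered graphs with one freely adjustable eigenvalue.
  Their other eigenvalues are spread into a smooth measure, which an
  averaging argument then removes.
\end{abstract}
\maketitle

\section{Introduction}
Many techniques lead from a sequence of sparse graphs to the limit of
its eigenvalue distributions. Much less is known in the opposite
direction, where the limit is prescribed and the graphs have to be
found.

\subsection{Limiting Spectral Measures}
For a real symmetric matrix $M$ with eigenvalues
$\lambda_1,\dots,\lambda_n$, put
\[N_M=\sum_{i=1}^n\delta_{\lambda_i},\qquad\mu_M=\frac1nN_M.\]
We identify a finite graph with its adjacency matrix. If graphs $G_n$
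of bounded degree converge in the sense of Benjamini and Schramm, then
$\mu_{G_n}$ converges weakly to the expected spectral measure of the
limit; see~\cite{bsv} and Charles Bordenave's survey~\cite{bordenave}.
Limits of this kind were studied for regular graphs by Jean-Pierre
Serre~\cite{serre}, alongside those of Hecke operators.

The \emph{inverse problem} asks which measures arise in this way. It
appears, for regular graphs, among the questions of Mikl\'os
Ab\'ert~\cite{abert}. The answers obtained so far describe single
features of the measure. Viktor Harangi found the possible pairs of
third and fourth moments~\cite{harangi}. By results of Dennis
Estes~\cite{estes} and Justin Salez~\cite{salez}, an atom may be put at
any totally real algebraic integer. Alicia Koll\'ar and Peter Sarnak
showed that large cubic graphs can avoid a neighbourhood of any given
point of $[-3,3)$~\cite{kollar-s}.

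\subsection{Arithmetic Restrictions}
With real entries there would be nothing to prove, since diagonal
matrices approximate every measure; for ergodic Jacobi matrices with
real entries, see Ren\'e Carmona and Shinichi Kotani~\cite{carmona-k}.
Integrality changes the problem. The product of the non-zero
eigenvalues of a symmetric integer matrix is a non-zero integer. As a
result, an atomless limit $\mu$ of such matrices of bounded norm
satisfies
\begin{equation}\label{eq:smyth}
  \int\log|P|\,d\mu\ge0\qquad\text{for all non-zero }P\in\Z[x].
\end{equation}
This principle underlies Wolfgang L\"uck's approximation
theorem~\cite{luck} and its refinements~\cite{thom,atv}. Alexander
Smith proved that, under mild conditions on the support,
\eqref{eq:smyth} characterizes the limit distributions of conjugates of
totally real algebraic integers~\cite{smith}. His method produces
polynomials, and does not provide sparse symmetric matrices having them
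as characteristic polynomials.

\subsection{Examples}
Long cycles give the arcsine law on $[-2,2]$. Regular graphs of degree
$k+1$ and growing girth give the law of Harry Kesten and Brendan
McKay~\cite{kesten,mckay}, whose density is
\[\kappa_k(x)=\frac{(k+1)\sqrt{4k-x^2}}{2\pi\big((k+1)^2-x^2\big)},
\qquad|x|\le2\sqrt k.\]
Eugene Wigner's semicircle law~\cite{wigner} of variance $q$ has
density
\[\sigma_q(x)=\frac{\sqrt{4q-x^2}}{2\pi q},\qquad|x|\le2\sqrt q.\]
It is known to appear, after rescaling, when the degree tends to
infinity, both for random graphs~\cite{tran-v-w,jung-l} and for
explicit ones~\cite{forey}. At bounded average degree the usual models
give other laws: $\kappa_k$ for random regular graphs, and a measure
with a dense set of atoms for Erd\H os--R\'enyi graphs~\cite{bsv}. The
semicircle law is therefore a natural test case for the inverse
problem.

\subsection{Main Results}
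We work with the following densities.
\begin{defn}
  A function $f\ge0$ with bounded support is \emph{tame} if, for some
  $\alpha\in(0,1)$, some intervals $I_i$ and some $a_i>0$,
  \[f=\sum_{i\ge0}a_i\one_{I_i}\text{ almost everywhere},\qquad
  \sum_ia_i|I_i|^{1-\alpha}<\infty.\]
\end{defn}
Let $f_k$ be the largest minorant of $f$ that is constant on the dyadic
intervals of length $2^{-k}$. If $\int(f-f_k)$ decays exponentially,
the series $f_0+\sum(f_k-f_{k-1})$ shows that $f$ is tame. This applies
to H\"older functions, to functions of bounded variation, and to
piecewise monotone functions in $L^p$ with $p>1$. The uniform, arcsine
and Marchenko--Pastur densities are thus tame.

\begin{thm}\label{thm:main}
  \begin{enumerate}
  \item\label{m:semi} For every sufficiently large integer $q$ there
    are connected bipartite simple graphs $G_n$, with all degrees at
    most $q+1$, such that $\mu_{G_n}$ converges weakly to
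    $\sigma_q(x)\,dx$.
  \item\label{m:local} Let $f$ be tame and supported in a bounded
    interval $\Omega$. There are $d$, $\epsilon>0$, and $d$-regular
    simple graphs $G_n$, such that $\mu_{G_n}$ converges weakly to a
    measure whose restriction to $\Omega$ is $\epsilon f(x)\,dx$.
  \item\label{m:global} Let $f$ be a tame probability density supported
    in $[-1,1]$. For every sufficiently large real $R$ there are
    symmetric integer matrices $M_n$, of norm at most $21R$, such that
    $\mu_{M_n}$ converges weakly to $R^{-1}f(x/R)\,dx$.
  \end{enumerate}
\end{thm}
In combinatorial terms, (\ref{m:semi}) says that the average number of
closed walks of length $2k$ at a vertex tends to $q^k$ times the $k$th
Catalan number, for all $k$ at once and with one fixed bound on the
degrees. We know of no earlier construction with this property, nor of
an earlier result that prescribes a general limiting density on an
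interval.

The theorem does not describe all limiting measures. Rough and singular
measures are not covered, and the graphs in~(\ref{m:semi}) are not
regular. Some lower bound on $q$ and $R$ is forced by~\eqref{eq:smyth}.
These points are discussed in Section~\ref{sec:end}.

Here is the method. We build graphs in which one large eigenvalue is
adjusted digit by digit, while all others stay bounded; the greedy
adjustment is of the kind used by James Shearer for spectral
radii~\cite{shearer}. We then attach a path to every vertex, as in the
rooted product of~\cite{godsil-m}, and let the far end of the path
carry a continuous parameter. The result is a two-parameter family of
matrices, which we treat by eliminating vertices, a standard device in
computations of spectra (see for instance~\cite{bartholdi-g}).
Averaging over the parameter, as in Wegner's estimate~\cite{wegner},
turns the large eigenvalue into a very narrow bump, and the others into
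a much smoother \emph{surplus}. The bumps can be assembled into any
tame density. It remains to fit the surplus under the target measure,
which we do by first filling almost all of the target with simpler
graphs.

\subsection{Notation}
Graphs are finite and simple. An integrable function $r$ is identified
with the measure $r(x)\,dx$. Its essential total variation over the
whole line is $\var r$. If $r\ge0$ has bounded support and $I$ is an
interval, then $\var(r\one_I)\le\var r$. We write $\|j\|_4$ for the
largest supremum norm of $j,j',\dots,j^{(4)}$, and $y_+=\max(y,0)$. The
letter $C$ and the symbol $O$ refer to absolute constants, which may
change from line to line.

\subsection{Guide to the Proofs}
All three statements rest on Proposition~\ref{prop:place}, and nothing
else from Section~\ref{sec:place} is used later.
Sections~\ref{sec:matrices} and~\ref{sec:semi} can be read
independently of each other.

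\section{Cones of Spectral Measures}
It is convenient not to normalize the measures.
\begin{defn}
  $\cg(\Delta)$ is the smallest weakly closed convex cone of finite
  measures on $[-\Delta,\Delta]$ containing $N_G$ for all graphs $G$
  with degrees at most $\Delta$. The cone $\cm(\Delta)$ is defined
  likewise from the symmetric integer matrices whose rows have
  $\ell^1$-norm at most $\Delta$.
\end{defn}
These cones are closed under countable sums of finite total mass.

\begin{lem}\label{lem:cone}
  \begin{enumerate}
  \item A probability measure in $\cg(\Delta)$ is a weak limit of
    measures $\mu_{G_n}$, where $G_n$ has degrees at most $\Delta$. The
    analogous statement holds for $\cm(\Delta)$.
  \item $\cg(\Delta)$ contains the even part of each of its elements,
    and $\cg(\Delta)*\cg(\Delta')\subseteq\cg(\Delta+\Delta')$.
  \item For $n,w\in\Z$, the map $x\mapsto n+wx$ carries $\cg(\Delta)$
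    into $\cm(|n|+|w|\Delta)$.
  \item If the measure in (1) is even and atomless, and $\Delta\ge2$,
    the $G_n$ may be taken connected and bipartite.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), approximate the coefficients of a finite combination by
  rationals and take a disjoint union. For (2), use bipartite double
  covers and Cartesian products. For (3), use the matrix $n+wG$.

  For (4), pass to bipartite double covers. Components of size at most
  $s$ have their eigenvalues in a finite set depending only on $s$. As
  the limit is atomless, $G_n$ has $o(|G_n|)$ components. In every
  component containing a cycle, delete one edge of a cycle. Each
  component is now a single vertex or has two vertices of degree less
  than $\Delta$, so the components can be linked in a row by bridges.
  The change has rank $o(|G_n|)$, and by interlacing does not affect
  the limit.
\end{proof}

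\subsection{Two Smooth Laws}\label{subs:smooth}
Let $p$ be the $12$-fold convolution of the arcsine law. It is the limit
of $\mu_X$, where $X$ is the Cartesian product of $12$ long cycles, so
$p\in\cg(24)$. Its Fourier transform is $O(|t|^{-6})$. Hence $p$ is a
$C^4$ function, supported in $[-24,24]$.

For $k\ge6$ the density $\kappa_k\in\cg(k+1)$ is unimodal, so
$\var\kappa_k\le Ck^{-1/2}$, and its Fourier transform is bounded by
$\min(1,Ck^{-1/2}|t|^{-1})$. Let $y_k$ be the image of
$\kappa_k^{*6}$ under $x\mapsto2x$. By Fourier inversion $y_k$ is of
class $C^4$, and
\begin{equation}\label{eq:yk}
  \operatorname{supp}y_k\subseteq[-24\sqrt k,24\sqrt k],\qquad
  |y_k^{(4)}|\le Ck^{-5/2}.
\end{equation}

\subsection{Removing a Surplus}
Our constructions reserve room for one surplus and then create another.
The next lemma shows that the two need not agree.
\begin{lem}\label{lem:average}
  Let $\mathcal C$ be a weakly closed convex cone of measures on a
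  compact interval, let $f$ be a finite measure there, and let $\cs$ be
  a non-empty set of such measures with bounded masses. Suppose that
  for every $j\in\cs$ there is $\tilde\jmath\in\cs$ with
  $f-j+\tilde\jmath\in\mathcal C$. Then $f\in\mathcal C$.
\end{lem}
\begin{proof}
  Choose $j_0,j_1,\ldots\in\cs$ with $f-j_n+j_{n+1}\in\mathcal C$. The
  mean of the first $N$ of these measures is $f+(j_N-j_0)/N$, which
  tends to $f$.
\end{proof}

\section{Placing Eigenvalues}\label{sec:place}
Put $W=7000$. We show here that a density of bounded variation lying
far to the right of $W$ is realized by graphs, up to a smooth surplus
in $[-W,W]$ whose size we control.

\subsection{Tuning the Largest Eigenvalue}
\begin{lem}\label{lem:tune}
  For every sufficiently large real $\lambda$ and every integer
  $D\ge1$ there is a graph $T$, with at most $\lambda C^D$ vertices and
  degrees at most $2\lambda$, whose largest eigenvalue is within
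  $\lambda^{-D}$ of $\lambda$ and whose other eigenvalues lie in
  $[-6004,6004]$.
\end{lem}
\begin{proof}
  Take layers $V_0,\dots,V_D$ with $|V_i|=3000^i\lceil\lambda/3\rceil$.
  For $i<D$, join each vertex of $V_{i+1}$ to a parent in $V_i$, each
  parent having $3000$ children. We also fix some \emph{optional}
  edges: a perfect matching inside each $V_i$ with $i\ge1$, and an edge
  from each vertex of $V_{i+1}$ to a second parent in $V_i$, again
  $3000$ per parent. An optional edge between $V_i$ and $V_{i'}$ has
  \emph{grade} $i+i'+2$. There are $|V_{i+1}|$ optional edges of grade
  $2i+3$ and $|V_i|/2$ of grade $2i+2$. Thus for $3\le k\le2D+2$ there
  are at least $2\lambda\,6^{k-1}$ of grade $k$.

  Let $U$ consist of $V_0$ and $s$ further vertices, some of the latter
  being grouped into disjoint quadruples. Join any two vertices of $U$
  that do not lie in a common quadruple. Whichever optional edges are
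  used, the adjacency matrix has the form
  \[T=\one_U\one_U^t+B,\]
  where the rows of $B$ have $\ell^1$-norm at most $6004$. By
  interlacing, all eigenvalues but the largest lie in $[-6004,6004]$. A
  number $x>6004$ is an eigenvalue exactly when
  \[\Theta(x)=\langle\one_U,(x-B)^{-1}\one_U\rangle\]
  equals $1$. We shall bring $\Theta(\lambda)$ close to $1$.

  Put $\psi=(\lambda-B)^{-1}\one_U$. The matrix $B$ splits into blocks.
  An ungrouped further vertex contributes $1/(\lambda+1)$ to
  $\Theta(\lambda)$, and a quadruple contributes $4/(\lambda+4)$. On
  the block $\bigcup V_i$ the matrix $B+1$ has non-negative entries,
  hence so has $(\lambda-B)^{-1}$. We claim that
  \begin{equation}\label{eq:psi}
    (2\lambda)^{-i-1}\le\psi(v)\le(3/\lambda)^{i+1}\qquad(v\in V_i).
  \end{equation}
  For the lower bound, note that $(\lambda+1)\psi\ge1$ on $V_0$, and
  that $\lambda\psi(v)$ is at least the value of $\psi$ at the parent
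  of $v$. For the upper bound, call the right-hand side $\phi(v)$. On
  $V_0$ we have $(\lambda-B)\phi\ge1$, and on the other layers
  \[(\lambda-B)\phi\ge
  \big(\lambda-\tfrac23\lambda-1-18000/\lambda\big)\phi\ge0.\]
  Hence $\psi\le\phi$, which proves~\eqref{eq:psi}.

  If we add an optional edge $uv$, changing $\psi$ to $\tilde\psi$,
  then by the resolvent identity $\Theta(\lambda)$ increases by
  $\tilde\psi(u)\psi(v)+\tilde\psi(v)\psi(u)$. For an edge of grade $k$
  this lies between $2(2\lambda)^{-k}$ and $2(3/\lambda)^k$.

  Start with no optional edges and no quadruples. The block
  $\bigcup V_i$ then contributes between $|V_0|/(\lambda+1)$ and
  $|V_0|(1+C\lambda^{-2})/(\lambda+1)\le\frac12$. Take the least $s$
  with $\Theta(\lambda)>1$; then $s\ge\lambda/2$ and
  $|U|\le\lambda+2$, and the excess over $1$ is at most
  $1/(\lambda+1)$. Forming a quadruple lowers $\Theta(\lambda)$ by
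  $12/((\lambda+1)(\lambda+4))$, and at least $\lambda/8-1$ quadruples
  are available. We may therefore achieve
  \begin{equation}\label{eq:deficit}
    0\le1-\Theta(\lambda)\le2(3/\lambda)^k
  \end{equation}
  for $k=2$. Suppose~\eqref{eq:deficit} holds for $k-1$. Add edges of
  grade $k$ one at a time, as long as $\Theta(\lambda)$ stays at most
  $1$. Together they would raise it by at least
  $2\lambda6^{k-1}\cdot2(2\lambda)^{-k}=2(3/\lambda)^{k-1}$. So either
  we reach $1$ exactly, or the next edge would overshoot. In both
  cases~\eqref{eq:deficit} holds for $k$.

  We continue to $k=2D+2$. For $6004<x\le\lambda$ we have
  $-\Theta'(x)\ge|U|/(x+6004)^2\ge1/(4\lambda)$. Hence $\Theta$ takes
  the value $1$ within $8\lambda(3/\lambda)^{2D+2}\le\lambda^{-D}$ of
  $\lambda$. The bounds on the size and the degrees follow from
  $|U|\le\lambda+2$.
\end{proof}

\subsection{Attaching Tails}
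Fix $L\ge1$. Let $H(\lambda,\xi)$ be the adjacency matrix of the path
$0,1,\dots,L$, with diagonal entries $\lambda$ at $0$ and $\xi$ at $L$.
Define
\[n_\lambda=\int N_{H(\lambda,\xi)}\,p(\xi)\,d\xi.\]
Given graphs $T$ and $X$, form a graph on $T\times\{0,\dots,L\}\times X$
as follows. The second coordinate may always move along the path; the
first may move along $T$ when the second is $0$; the third may move
along $X$ when the second is $L$. Diagonalizing $T$ and $X$ splits this
graph into the matrices $H(\lambda,\xi)$, with $\lambda$ and $\xi$
running over their eigenvalues. Letting $\mu_X\to p$, we see that if
$T$ has degrees at most $\Delta$, where $\Delta\ge24$, then
\begin{equation}\label{eq:tails}
  \int n_\lambda\,dN_T(\lambda)\in\cg(\Delta+1).
\end{equation}

\begin{lem}\label{lem:regular}
  The measure $n_\lambda$ has a density $n_\lambda(x)$ of class $C^4$
  in $(x,\lambda)$. For every $\rho\ge2$, its partial derivatives of
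  order at most $4$ are bounded by $\rho^{CL}$ on $|x|\le\rho$,
  uniformly in $\lambda\in\R$.
\end{lem}
\begin{proof}
  We have $\det(x-H(\lambda,\xi))=P_{L+1}-\xi P_L$, where
  \[\begin{pmatrix}P_{L+1}\\P_L\end{pmatrix}=
  \begin{pmatrix}x&-1\\1&0\end{pmatrix}^L
  \begin{pmatrix}x-\lambda\\1\end{pmatrix}.\]
  As for any Jacobi matrix, $\Xi=P_{L+1}/P_L$ increases from $-\infty$
  to $+\infty$ on each of the $L+1$ intervals cut out by the zeros of
  $P_L$. The eigenvalues are the solutions of $\Xi=\xi$, so
  $n_\lambda=p(\Xi)\,\partial_x\Xi$. This function vanishes near every
  point at which $|P_{L+1}|>24|P_L|$.

  Consider any other point with $|x|\le\rho$, and let $N\ge1$ be the
  norm of $(x-\lambda,1)$ there. The $2\times2$ matrix above and its
  inverse have norm at most $\rho+1$. Therefore
  $|P_L|\ge N(\rho+1)^{-L}/25$, while the partial derivatives of $P_L$
  and $P_{L+1}$ of order at most $5$ are bounded by $N\rho^{CL}$. The
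  quotient and chain rules conclude the proof.
\end{proof}

Note that $\|H(0,\xi)\|\le26$ for $|\xi|\le24$. If $|\lambda|\le6004$,
then $n_\lambda$ is supported in $(-W,W)$. If $\lambda>W+26$, then by
interlacing $n_\lambda$ is the sum of a function supported in
$[-26,26]$ and of a probability density $b_\lambda$ supported in
$[\lambda-26,\lambda+26]$. We refer to $b_\lambda$ as the \emph{bump}.

\subsection{Filling an Interval}
\begin{lem}\label{lem:interval}
  There is an absolute integer $C_0\ge2$ with the following property.
  Let $E$ be sufficiently large, let $L\ge1$, and let
  $I\subseteq[E,2E]$ be an interval of length $E^{-L}$. There are
  functions $\phi_I$ and $j_I\ge0$, the latter of class $C^4$ and
  supported in $[-W,W]$, such that $\phi_I+j_I\in\cg(5E)$ and
  \begin{gather*}
    0\le\phi_I\le\one_I,\qquad\int\phi_I\ge(1-E^{-L/2})|I|,\\
    \var\phi_I\le E^{C_0L}|I|,\qquad\|j_I\|_4\le E\,C_0^L|I|.
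  \end{gather*}
\end{lem}
\begin{proof}
  Let $H'(\xi)$ be the block of $H(\lambda,\xi)$ on $1,\dots,L$.
  Eliminating this block shows that $x>26$ is an eigenvalue of
  $H(\lambda,\xi)$ exactly when $\lambda=\Lambda(x,\xi)$, where
  \[\Lambda(x,\xi)=x-\sum_{k\ge0}\big(H'(\xi)^k\big)_{11}\,x^{-k-1}.\]
  For $|\xi|\le24$ the $k$th coefficient is at most $26^k$ in absolute
  value, and it does not depend on $\xi$ if $k\le2L-2$. Put
  $\Lambda_0=\Lambda(\cdot,0)$ and $\theta=(104/E)^{2L}$. For
  $x\ge E/2$ we get
  \begin{gather*}
    |\Lambda-\Lambda_0|\le\theta,\qquad
    |\partial_x\Lambda-\Lambda_0'|\le\theta,\\
    x-1\le\Lambda_0\le x,\qquad1\le\Lambda_0'\le2,\qquad
    |\Lambda_0''|\le1.
  \end{gather*}
  Observe that $\theta/|I|=(104^2/E)^L$ is small.

  Remove a segment of length $3\theta$ from each end of $I$, and let
  $I^*$ be the image of the rest under $\Lambda_0$. If $\lambda$ is
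  within $\theta$ of $I^*$, then $b_\lambda$ is supported in $I$. Let
  $\tau\in[1,2]$ be the value of $\Lambda_0'$ at some point of $I$.
  Changing variables from $\lambda$ to $x$ at fixed $\xi$, we find
  \begin{equation}\label{eq:flat}
    \int_{I^*}b_\lambda(x)\,d\lambda=
    \int\one_{I^*}(\Lambda(x,\xi))\,\partial_x\Lambda(x,\xi)\,
    p(\xi)\,d\xi\le\tau+2|I|.
  \end{equation}

  We now discretize this integral. Take an integer $D\ge2L$ and cut
  $I^*$ into subintervals of lengths $\ell_i\le E^{-D}$.
  Lemma~\ref{lem:tune} gives graphs $T_i$ whose largest eigenvalue
  $\lambda_i$ is within $(2/E)^D\le\theta$ of the $i$th subinterval.
  The function $\sum\ell_ib_{\lambda_i}$ is supported in $I$. By
  Lemma~\ref{lem:regular} it differs from the left side
  of~\eqref{eq:flat} by at most $|I^*|\cdot2(2/E)^D(2E)^{CL}$. We fix
  $D$ to be an absolute multiple of $L$ for which this is at most
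  $|I|$, and put
  \[\phi_I=\frac1{\tau+3|I|}\sum_i\ell_ib_{\lambda_i}.\]
  Then $0\le\phi_I\le\one_I$, and
  \[\int\phi_I=\frac{|I^*|}{\tau+3|I|}\ge
  \frac{\tau-|I|}{\tau+3|I|}\,(|I|-6\theta)\ge(1-E^{-L/2})|I|.\]
  Lemma~\ref{lem:regular} gives $|\phi_I'|\le(2E)^{CL}$, and hence the
  bound on the variation.

  Finally, add up the measures~\eqref{eq:tails} for the $T_i$, with
  weights $\ell_i/(\tau+3|I|)$. The sum lies in $\cg(5E)$ and has the
  form $\phi_I+j_I$, with $j_I$ supported in $(-W,W)$. Each $T_i$ has
  at most $2EC^D$ eigenvalues, and by Lemma~\ref{lem:regular} with
  $\rho=W$ each of them contributes a function of norm at most
  $W^{CL}$. The weights add up to at most $|I|$, which gives the last
  bound.
\end{proof}

\subsection{Iteration}
The error left by Lemma~\ref{lem:interval} decays like a power of
$E^L$, whereas the surplus grows only like $C_0^L$. This allows us to
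repeat the construction on the error.
\begin{prop}\label{prop:place}
  For every $\beta>0$ there is an integer $E_0>W$ with the following
  property. Let $r\ge0$ be supported in $[E_0,E]$, and suppose that
  \[\int r\le m,\qquad\var r\le Qm,\qquad Q\ge1.\]
  Then there is a $C^4$ function $j\ge0$, supported in $[-W,W]$, with
  \[r+j\in\cg(5E),\qquad\|j\|_4\le CEmQ^\beta.\]
\end{prop}
\begin{proof}
  We take for $E_0$ a large power of $2$. Cutting $r$ along dyadic
  blocks and summing a geometric series, we reduce to the same claim
  for $r$ supported in $[E,2E]$, where $E\ge E_0$ is a power of $2$.

  Suppose $\int r\le m$ and $\var r\le E^{L/2}m$. Tile $[E,2E]$ by
  intervals $I$ of length $E^{-L}$, and let $a_I$ be the essential
  infimum of $r$ on $I$. Then $\sum a_I|I|\le m$ and
  $\int(r-\sum a_I\one_I)\le E^{-L}\var r$. The function
  $r_1=r-\sum a_I\phi_I$ is non-negative and satisfies
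  \[\int r_1\le m_1,\qquad\var r_1\le2E^{C_0L}m=E^{L_1/2}m_1,\]
  where $m_1=2E^{-L/2}m$ and $L_1=(2C_0+1)L$. Moreover
  $r-r_1+\sum a_Ij_I\in\cg(5E)$, and the surplus $\sum a_Ij_I$ has norm
  at most $EC_0^Lm$.

  We repeat this step with $(r_1,m_1,L_1)$, and so on. For $E_0$ large,
  \[\frac{C_0^{L_1}m_1}{C_0^Lm}=2\big(C_0^{2C_0}E^{-1/2}\big)^L
  \le\frac12.\]
  So the remainders tend to $0$ in $L^1$, and the surpluses add up to a
  function $j$ with $\|j\|_4\le2EC_0^Lm$. We start from the least
  $L\ge1$ with $E^{L/2}\ge Q$. Then
  $C_0^L\le C_0Q^{2\log C_0/\log E}$, which is at most $C_0Q^\beta$ for
  $E_0$ large.
\end{proof}

\section{Regular Graphs and Integer Matrices}\label{sec:matrices}
In this section we prove the two statements about tame densities. For
the first we push the surplus out of the window, and for the second we
absorb it.

\subsection{Regular Graphs}
We use the incidence graph of a projective plane of prime order $\ell$.
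It is $(\ell+1)$-regular, and its eigenvalues are $\pm\sqrt\ell$ and
the simple eigenvalues $\pm(\ell+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{m:local})]
  Write $f=\sum a_i\one_{I_i}$ as in the definition. Let $E_0$ be given
  by Proposition~\ref{prop:place} for $\beta=\alpha$, and choose $\rho$
  with $\Omega\subseteq(-\rho,\rho)$. For a large prime $\ell$, apply
  the proposition to each term of $f(\cdot-\ell-1)$, with $m=a_i|I_i|$
  and $Q=\max(1,2/|I_i|)$. The surpluses are summable, so
  $f(\cdot-\ell-1)+j$ lies in some $\cg(\Delta')$, with $j$ supported
  in $[-W,W]$. Convolve with $N_H$, where $H$ is the incidence graph of
  order $\ell$. For $\ell$ large, the only resulting translate that
  meets $[-\rho,\rho]$ is $f$ itself. We have thus found, for some
  integer $\Delta$, a measure in $\cg(\Delta)$ whose restriction to
  $[-\rho,\rho]$ is $f$.

  It remains to make the graphs regular. Let $G$ have degrees at most
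  $\Delta$. For each vertex $v$ choose integers
  $0\le a(v),b(v)\le\Delta+1$ with $\deg v+2a(v)+3b(v)=\Delta+3$. For
  $0\le a\le\Delta+1$ let $R_a$ be an $a$-regular graph on a fixed set
  $U$ of $2\Delta+2$ points, and let $R'_a$ be its copy on a second set
  $U'$. Let $H_1,H_2$ be incidence graphs of orders $\ell_1,\ell_2$.
  On
  \[G\times\{1,2\}\times\{1,2,3\}\times U\times U'\times H_1\times H_2\]
  consider the matrix
  \[\widehat G=G+\mathsf J_2\sum_v\Pi_vR_{a(v)}
  +\mathsf J_3\sum_v\Pi_vR'_{b(v)}+\mathsf J_2H_1+\mathsf J_3H_2.\]
  Here each factor acts on its own coordinate, $\Pi_v$ is the
  projection on $v$, and $\mathsf J_2,\mathsf J_3$ are all-ones
  matrices. The first term moves only the first coordinate. The other
  four move different ones among the last four coordinates. So
  $\widehat G$ is a simple graph. It is regular, and its first three
  terms form a $(\Delta+3)$-regular graph.

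  Both $\mathsf J_2$ and $\mathsf J_3$ commute with every term. Their
  common kernel has one third of the total dimension, and there
  $\widehat G$ is a sum of copies of $G$. On the other joint
  eigenspaces $\widehat G$ is within $\Delta+3$, in norm, of $2H_1$,
  $3H_2$ or $2H_1+3H_2$. If $\ell_1$ is large and $\ell_2$ is much
  larger, it has no eigenvalue in $[-\rho,\rho]$ on these spaces. Thus
  $\mu_{\widehat G}=\frac13\mu_G$ on $[-\rho,\rho]$, and the degree of
  $\widehat G$ does not depend on $G$. Apply this to the graphs of
  Lemma~\ref{lem:cone}(1) and pass to a convergent subsequence.
\end{proof}

\subsection{Integer Matrices}
\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{m:global})]
  Put $h=1/R$, and let $\mathcal C$ be the image of $\cm(21R)$ under
  $x\mapsto hx$; it is the cone generated by symmetric matrices over
  $h\Z$ with rows of $\ell^1$-norm at most $21$. We must show that
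  $f\in\mathcal C$ for small $h$. Constants written $C_f$ may depend on
  $f$ but not on $h$.

  Write $f=\sum a_i\one_{I_i}$. Let $\cs$ be the set of $C^1$ functions
  $j$ vanishing outside $I_0$, with $0\le j\le a_0$ and $|j'|\le1$. For
  $j\in\cs$ we have $f-j=\sum r_i$, where $r_0=a_0\one_{I_0}-j$ and
  $r_i=a_i\one_{I_i}$ for $i\ge1$. With $m_i=\int r_i$ and
  $V_i=\var r_i$,
  \[m_i\le V_i,\qquad\sum_im_i^{1-\alpha}V_i^\alpha\le C_f.\]
  We discard $r_0$ if it is zero.

  First we fill most of each $r_i$ at no cost. Let
  $w=h\lceil h^{-1/3}\rceil$ and $p_w(x)=p(x/w)/w$. The translates
  $p_w(\cdot-n)$, with $n\in h\Z\cap[-1,1]$, lie in $\mathcal C$. Also
  $h\sum_{n\in h\Z}p_w(x-n)$ differs from $1$ by at most
  $h\var p_w\le Ch^{1/3}$. Given an interval $I\subseteq[-1,1]$ of
  length $h^{1/3}$, keep the terms of this sum that are supported in
  $I$ and multiply by $1-Ch^{1/3}$. We obtain $\phi_I\in\mathcal C$
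  with
  \[0\le\phi_I\le\one_I,\qquad\int\phi_I\ge(1-Ch^{1/3})|I|,\qquad
  \var\phi_I\le C|I|/h.\]
  Tile the line by such intervals and subtract from $r_i$ each
  $\phi_I$, multiplied by the essential infimum of $r_i$ on $I$. The
  remainder $\tilde r_i\ge0$ satisfies
  $r_i-\tilde r_i\in\mathcal C$ and
  \[\int\tilde r_i\le\min(m_i,Ch^{1/3}V_i)\le\tilde m_i,\qquad
  \var\tilde r_i\le CV_i/h=Q_i\tilde m_i,\]
  where $\tilde m_i=m_i^{1-\alpha/2}(Ch^{1/3}V_i)^{\alpha/2}$ and the
  last equality defines $Q_i\ge1$. For $\beta=\alpha/20$ we get
  \begin{equation}\label{eq:cost}
    \tilde m_iQ_i^\beta\le
    Ch^{\alpha(1-\beta)/6-\beta}\,m_i
    \Big(\frac{V_i}{m_i}\Big)^{\alpha(1-\beta)/2+\beta}
    \le Ch^{\alpha/10}m_i^{1-\alpha}V_i^\alpha.
  \end{equation}

  Next we place the remainders. Let $E_0$ correspond to $\beta$, and
  put $\omega=|I_0|/(20E_0)$. For small $h$ there are
  $n_1,n_2,w_0\in h\Z$, with $\omega\le w_0\le2\omega$, such that the
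  two intervals $n_k+w_0[-E_0,E_0]$ are disjoint and contained in
  $I_0$. Then $[-1,1]$ is covered by the four intervals
  $n_k\pm w_0[E_0,2/\omega]$. Cut $\tilde r_i$ along intervals into a
  bounded number of pieces, each supported in one of these. Pull a
  piece back by $x\mapsto n_k\pm w_0x$, apply
  Proposition~\ref{prop:place} with $E=2/\omega$, and push the result
  forward. It lies in $\mathcal C$, since $1+5Ew_0\le21$, and its
  surplus is supported in $I_0$.

  Let $\tilde\jmath$ be the sum of all these surpluses. Then
  $f-j+\tilde\jmath\in\mathcal C$, and
  $\|\tilde\jmath\|_4\le C_fh^{\alpha/10}$ by~\eqref{eq:cost}. For
  small $h$, independently of $j$, we have $\tilde\jmath\in\cs$.
  Lemmas~\ref{lem:average} and~\ref{lem:cone}(1) finish the proof.
\end{proof}

\section{The Semicircle Law}\label{sec:semi}
For graphs, the translations and dilations used above are not
available. We shall simulate them where they are needed, and fill the
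bulk of the semicircle with Kesten--McKay laws.

\subsection{From Matrices to Graphs}
A signed graph is a direct summand of a double cover of its underlying
graph; see~\cite{bilu-l}. We use a larger abelian cover, and smooth out
all the unwanted summands.
\begin{lem}\label{lem:simulate}
  Let $\nu\in\cm(\Delta)$ with $\Delta\ge1$, let $k\ge6$ be an integer,
  and put $\ell=\lceil\log_2(\Delta+1)\rceil+1$. There is a $C^4$
  function $j\ge0$, supported in $|x|\le\Delta+24\ell\sqrt k$, such
  that
  \[\nu+j\in\cg\big(\Delta+12\ell(k+1)\big),\qquad
  |j^{(4)}|\le C\Delta\,\nu(\R)\,k^{-5/2}.\]
\end{lem}
\begin{proof}
  Suppose first that $\nu=N_M$, where $M$ is indexed by $V$. Let
  $\Gamma=(\Z/2)^\ell$, with generators $s_1,\dots,s_\ell$, and let
  $\chi$ be the character with all $\chi(s_i)=-1$. For $u,v\in V$
  choose a set $S_{uv}=S_{vu}$ of $|M_{uv}|$ non-identity elements of
  $\Gamma$ on which $\chi$ has the sign of $M_{uv}$. This is possible
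  because $2^{\ell-1}-1\ge\Delta$. Joining $(u,g)$ to $(v,gs)$ for
  $s\in S_{uv}$ defines a simple graph $G$ on $V\times\Gamma$, with
  degrees at most $\Delta$. It splits into blocks $M_\psi$ indexed by
  the characters $\psi$ of $\Gamma$, and $M_\chi=M$.

  Let $Y_1,\dots,Y_\ell$ be copies of the sixth Cartesian power of a
  $(k+1)$-regular graph. On
  $V\times\Gamma\times Y_1\times\dots\times Y_\ell$ the matrix
  \[G+\sum_{i=1}^\ell(1+s_i)Y_i\]
  is a simple graph with degrees at most $\Delta+12\ell(k+1)$. Its
  $\psi$-block is $M_\psi+2\sum_{\psi(s_i)=1}Y_i$, and the sum is empty
  only for $\psi=\chi$. Normalize, and let the girth of the regular
  graph tend to infinity. We find that $\nu+\nu'*y_k$ lies in the
  stated cone, for a positive measure $\nu'$ of mass
  $(2^\ell-1)\nu(\R)\le8\Delta\,\nu(\R)$ supported in
  $|x|\le\Delta+24(\ell-1)\sqrt k$.

  This last statement passes to positive combinations, and by
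  compactness to weak limits. So it holds for all $\nu\in\cm(\Delta)$.
  Take $j=\nu'*y_k$ and use~\eqref{eq:yk}.
\end{proof}

\subsection{Mixtures of Kesten--McKay Laws}
In this subsection even functions of $x$ are written as functions of
$u=x^2/4\ge0$. For real $t\ge2$ put
\[g_t(u)=\frac{(t-u)_+^{1/2}}{1+4(t-u)_+/(t-1)^2},\qquad
F(u)=\frac{(q-u)_+^{3/2}}{1+4(q-u)_+/(q-1)^2}.\]
Since $(k+1)^2-x^2=(k-1)^2+4(k-u)$, the function $g_k$ is a positive
multiple of $\kappa_k$ when $k$ is an integer. Also
\begin{equation}\label{eq:split}
  \pi q\,\sigma_q=(q-u)_+^{1/2}=g_q+\frac4{(q-1)^2}\,F.
\end{equation}
Our task is thus to show that $F\in\cg(q+1)$.

The function $F$ has size $q^{3/2}$. We approximate it from below with
bounded error, except for an intentional gap near the origin. Put
$K=\lceil q^{0.7}\rceil$. Let $\cs_2$ be the set of even $C^4$
functions $j_2(x)\ge0$ supported in $[-\sqrt q,\sqrt q]$ with
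$|j_2^{(4)}|\le q^{-0.53}$.

\begin{lem}\label{lem:mixture}
  Let $q$ be a sufficiently large integer and $j_2\in\cs_2$. There are
  numbers $c_K,\dots,c_q\in[0,17]$ such that
  $F_0=F-j_2-\sum c_kg_k$ is non-negative and
  \[F_0\le CK^{3/2},\qquad F_0\le C\text{ for }u\ge K,\qquad
  F_0\ge K^{3/2}/C\text{ for }u\le K/2.\]
\end{lem}
\begin{proof}
  Let $\eta(u)=j_2(2\sqrt u)$; it vanishes for $u\ge q/4$. As the odd
  derivatives of $j_2$ vanish at $0$,
  \[\eta''(u)=4\int_0^1\!\!\int_0^1s^2j_2^{(4)}(2ss'\sqrt u)\,ds\,ds',
  \qquad\text{so}\qquad|\eta''|\le2q^{-0.53}.\]

  Let $Z\ge1000$ be an absolute constant, fixed below; $q$ is taken
  large in terms of $Z$. Let $\Psi(z)$ equal $0$ for $z\le Z$,
  $(z-Z)^2/4Z$ for $Z\le z\le3Z$, and $z-2Z$ for $z\ge3Z$. It is convex
  with Lipschitz derivative, and
  \begin{equation}\label{eq:margin}
    \min(z,Z)\le z-\Psi(z)\le2Z\qquad(z\ge0).
  \end{equation}
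  Put $\Phi=\Psi(F)-\eta$, and define $u_*<q$ by $F(u_*)=Z$, so that
  $\Phi=0$ for $u\ge u_*$. For $y=q-u\in(0,q]$, the functions $F$,
  $-F'$ and $F''$ equal $y^{3/2}$, $\frac32y^{1/2}$ and
  $\frac34y^{-1/2}$ up to factors $1+O(1/q)$. Where $\Psi''(F)\ne0$ we
  have $y^{3/2}\le4Z$, and so $\Psi''(F)F'^2\le6y^{-1/2}$. Hence,
  almost everywhere,
  \[0\le\Phi''\le8(q-u)^{-1/2}\text{ on }[0,q),\qquad
  \Phi''\ge\tfrac12q^{-1/2}\text{ on }[0,q/2].\]

  We write $\Phi$ as a mixture of semicircles, by Abel's inversion
  formula. Put
  \[c(t)=\frac2\pi\int_t^q\Phi''(v)(v-t)^{-1/2}\,dv.\]
  Since $\int_u^v(t-u)^{1/2}(v-t)^{-1/2}dt=\frac\pi2(v-u)$, we have
  \[\Phi(u)=\int_0^qc(t)(t-u)_+^{1/2}\,dt.\]
  The bounds on $\Phi''$ give $0\le c\le16$, and $c\ge1/\pi$ on
  $[0,q/4]$. Moreover $c=0$ on $[u_*,q]$.

  Next we pass from semicircles to the $g_t$. For $t\ge K$ and
  $u\ge0$,
  \[g_t(u)=(t-u)_+^{1/2}-\frac6{t^2}\int_0^t(v-u)_+^{1/2}\,dv
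  +O(t^{-3/2}).\]
  For $K\le t\le q$ put $\tilde c(t)=c(t)+6\int_t^qc(v)v^{-2}dv$. Then
  $0\le\tilde c\le17$, and $\tilde c=0$ on $[u_*,q]$. Also
  \[\tilde c(v)-6\int_v^q\tilde c(t)t^{-2}dt=c(v)+O(v^{-2})
  \qquad(K\le v\le q).\]
  Exchanging the order of integration therefore gives
  \begin{equation}\label{eq:continuous}
    \int_K^q\tilde c(t)g_t(u)\,dt=\Phi(u)-S(u)+O(1),
  \end{equation}
  where
  \[S(u)=\int_0^K\big(c(v)+b\big)(v-u)_+^{1/2}\,dv,\qquad
  b=6\int_K^q\tilde c(t)t^{-2}dt\in[0,1].\]
  We have $0\le S\le CK^{3/2}$. Further, $S=0$ for $u\ge K$, and
  $S\ge K^{3/2}/C$ for $u\le K/2$.

  Finally we discretize. Put
  $c_k=\int_K^q\tilde c(t)(1-|t-k|)_+\,dt$. The sum $\sum c_kg_k(u)$ is
  obtained from the left side of~\eqref{eq:continuous} by replacing
  $t\mapsto g_t(u)$ with its linear interpolant at the integers. For
  $t>u$ we have $|\partial_t^2g_t(u)|\le C(t-u)^{-3/2}$. So the
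  interpolation error on $[k,k+1]$ is $O((k-u)^{-3/2})$ if $k\ge u+1$,
  is $O(1)$ if $|k-u|<1$, and is zero otherwise. These errors have a
  bounded sum, and we obtain
  \[F_0=F-\Psi(F)+S+e,\qquad|e|\le C_1.\]
  The constant $C_1$ comes only from the bounds $c\le16$ and
  $\tilde c\le17$, so it does not depend on $Z$. We fix
  $Z=\max(1000,2C_1)$.

  For $u\le u_*+1$ we have $F(u)\ge Z/2$, because $q-u_*\ge100$. There
  \eqref{eq:margin} gives $S\le F_0\le S+3Z$. For $u\ge u_*+1$, all of
  $\eta$, $S$ and $\sum c_kg_k$ vanish, and $F_0=F\in[0,Z]$. The lemma
  now follows from the bounds on $S$.
\end{proof}

\subsection{Absorbing the Two Surpluses}
\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{m:semi})]
  Let $E_0$ be given by Proposition~\ref{prop:place} for
  $\beta=1/1000$; it is an absolute constant. Let $\cs_1$ be the set of
  even $C^4$ functions $j_1\ge0$ supported in $[-W,W]$ with
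  $\|j_1\|_4\le q^{1.02}$. We check the hypothesis of
  Lemma~\ref{lem:average} for $F$, the cone $\cg(q+1)$ and
  $\cs=\cs_1+\cs_2$.

  Given $j_1\in\cs_1$ and $j_2\in\cs_2$, take $c_k$ and $F_0$ from
  Lemma~\ref{lem:mixture}, and view $r=F_0-j_1$ as an even function of
  $x$. On $[-W,W]$ we have $F_0\ge q^{1.05}/C\ge j_1$, so $r\ge0$. The
  functions $F$ and $g_k$ are unimodal in $x$, with maxima at most
  $q^{3/2}$ and $q^{1/2}$. The variations of $j_1$ and $j_2$ are
  $O(q^{3/2})$. Hence $\var r\le q^2$ for large $q$. We split $r$ into
  an outer part $r_{\rm out}$, on $|x|>2\sqrt K$, and an inner part
  $r_{\rm in}$, on $|x|\le2\sqrt K$.

  The outer part is bounded by $C$ and vanishes beyond $2\sqrt q$.
  Apply Proposition~\ref{prop:place} to
  $2r_{\rm out}\one_{(0,\infty)}$, with $E=2\sqrt q$, $m=C\sqrt q$ and
  $Q=q^2$, and take even parts. We get
  \[r_{\rm out}+\tilde\jmath_1\in\cg(10\sqrt q),\qquad
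  \|\tilde\jmath_1\|_4\le Cq^{1.002},\]
  so that $\tilde\jmath_1\in\cs_1$.

  The inner part has mass at most $CK^2\le Cq^{1.4}$. Put
  $w=\lceil q^{0.49}\rceil$. The map $x\mapsto w(x-2E_0)$ sends
  $[E_0,3E_0]$ onto an interval containing the support of
  $r_{\rm in}$. Pull $r_{\rm in}$ back by this map, which preserves its
  mass and multiplies its variation by $w$. Apply
  Proposition~\ref{prop:place} with $E=3E_0$, $m=Cq^{1.4}$ and  $Q=q^3$, and push the result forward. By Lemma~\ref{lem:cone}(3) we
  obtain
  \[\nu=r_{\rm in}+j\in\cm(17E_0w),\qquad\nu(\R)\le Cq^{1.403},\qquad
  |j^{(4)}|\le Cq^{1.403}w^{-5}.\]
  Now apply Lemma~\ref{lem:simulate} to $\nu$ with $k=w^2$, and take
  even parts. This yields
  \[r_{\rm in}+\tilde\jmath_2\in\cg(Cw^2\log q),\qquad
  |\tilde\jmath_2^{(4)}|\le Cq^{1.403}w^{-4}\le Cq^{-0.557},\]
  with $\tilde\jmath_2\ge0$ supported in $|x|\le Cw\log q$. For large
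  $q$ the degree bound is less than $q$, and $\tilde\jmath_2\in\cs_2$.

  Adding up, we find that
  \[F-(j_1+j_2)+(\tilde\jmath_1+\tilde\jmath_2)
  =\sum_{k=K}^qc_kg_k+(r_{\rm out}+\tilde\jmath_1)
  +(r_{\rm in}+\tilde\jmath_2)\]
  lies in $\cg(q+1)$. By Lemma~\ref{lem:average} so does $F$, and
  by~\eqref{eq:split} so does $\sigma_q$. Parts (1) and (4) of
  Lemma~\ref{lem:cone} supply the graphs.
\end{proof}

\section{Concluding Remarks and Problems}\label{sec:end}
The variance in Theorem~\ref{thm:main}(\ref{m:semi}) cannot be small.
Indeed $\int\log|x|\,\sigma_q(x)\,dx=\frac12(\log q-1)$,
so~\eqref{eq:smyth} excludes $q<e$, even for integer matrices. The
threshold given by our proof is enormous, and we have not tried to
reduce it. The integrality of $q$ enters through the term $g_q$
in~\eqref{eq:split}, which carries all but $O(1/q)$ of the mass. For
integer matrices, part~(\ref{m:global}) allows all large real $q$.
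\begin{question}
  For which real $q$ is $\sigma_q$ a limiting spectral density of
  simple graphs of bounded degree? Does any non-integer $q$ occur?
\end{question}

Regular graphs with limit $\sigma_q$ would have degree $q$, so the
$(q+1)$-regular graphs behind $g_q$ could not be used.
\begin{question}
  Can a semicircle law be obtained from regular simple graphs of fixed
  degree?
\end{question}

In Section~\ref{sec:place} each eigenvalue is placed by a graph of its
own, whose size grows with the precision required. This is the reason
for assuming tameness. Some regularity is needed in any case, since
limiting measures obey logarithmic continuity estimates; see~\cite{luck}
and, for geometric estimates of the same type, \cite{bordenave:log}. A
wide range lies between the two conditions.
\begin{question}
  Do parts (\ref{m:local}) and (\ref{m:global}) of
  Theorem~\ref{thm:main} hold for all bounded densities? For all
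  measures with a H\"older distribution function?
\end{question}

\end{document}
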